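# A short proof of the decay estimates for Fokker–Planck equations with confining drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porretta proved exponential and subexponential decay, in weighted total variation, for zero-mass solutions of Fokker–Planck equations with Lévy diffusion and a time-dependent confining drift. We derive his theorems from one calculus lemma and one barrier for classical solutions. The same barrier gives every decay rate and the compactness needed for rough coefficients. The proof uses no Crandall–Ishii lemma, coupled process or Harris theorem.

## 1. Setting and results

Consider $\partial_t m=A_t^*m$ in $\mathbb R^d$, with $m(0)=m_0$, where
$$A_tu=\lambda_0\Delta u+\operatorname{tr}(\Sigma\Sigma^*D^2u)+\mathcal Iu-b(t,x)\cdot Du,$$
$$\mathcal Iu(x)=\int\big(u(x+z)-u(x)-Du(x)\cdot z\,1_{|z|\le1}\big)\,\nu(dz).$$
Write $\langle x\rangle=\sqrt{1+|x|^2}$ and $\|m\|_w=\int w\,d|m|$. Matrices carry the Hilbert–Schmidt norm.

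**Standing assumptions.** We have $\lambda_0\ge0$, $0\le\lambda\le\Lambda$, $\sigma\in(0,2)$, and
$$\frac{\lambda}{|z|^{d+\sigma}}\le\frac{d\nu}{dz}\le\frac{\Lambda}{|z|^{d+\sigma}},\qquad \|\Sigma(x)\|\le\sigma_0,\qquad\|\Sigma(x)-\Sigma(y)\|\le\sigma_1|x-y|.\tag{1}$$
The drift is continuous on $(0,\infty)\times\mathbb R^d$ and bounded on bounded sets. For some $c_0>0$ and $p\in[0,1]$,
$$(b(t,x)-b(t,y))\cdot(x-y)\ge-c_0|x-y|\,(|x-y|\wedge1)^p.\tag{2}$$
Finally, either $\lambda_0>0$, or $\lambda>0$ and $p+\sigma>1$.

Alternative (i) of [P] is the case $p=0$. Alternative (ii) is covered by $p=\min(1,1-\sigma+\delta)$.

**Solutions** are those of [P, Definition 2.5]. We use only the following part of that definition. If $u\in C_b([0,T]\times\mathbb R^d)$ is a viscosity solution of $\partial_tu=A_{T-t}u$, then
$$\int u(0,\cdot)\,dm(T)=\int u(T,\cdot)\,dm_0.\tag{3}$$
Here "viscosity solution" means that $(\partial_t-A_{T-t})\phi\le0$ at global maxima of $u-\phi$ in $(0,T)\times\mathbb R^d$, and $\ge0$ at global minima. The test functions $\phi$ are $C^{1,2}$, with polynomial growth of order less than $\sigma$. Our estimates hold for every solution. We do not reprove existence.

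Put $\sigma_*=\infty$ if $\nu=0$, and $\sigma_*=\sigma$ otherwise.

**Theorem 1.** Suppose that $b(t,x)\cdot x\ge\alpha|x|^\gamma$ for $|x|\ge R$, where $\alpha,\gamma>0$. Let $m$ be a solution with $m_0(\mathbb R^d)=0$.

**(a)** If $\gamma\ge2$ and $0<k<\sigma_*$, then
$$\|m(t)\|_{\langle x\rangle^k}\le Ke^{-\omega t}\|m_0\|_{\langle x\rangle^k}.$$

**(b)** Let $\gamma<2$, with $\gamma>\max(1,2-\sigma)$ if $\nu\ne0$. If $0<k<\bar k<\sigma_*$, then
$$\|m(t)\|_{\langle x\rangle^k}\le K(1+t)^{-\frac{\bar k-k}{2-\gamma}}\|m_0\|_{\langle x\rangle^{\bar k}}.$$

The constants $K,\omega>0$ depend only on $d$, the exponents, and the constants in the hypotheses.

This contains Theorems 1.2, 4.2 and 4.4 of [P]. Theorem 1.1 of [P] also allows discontinuous drifts when the diffusion is the Laplacian. We cover that case in Section 7.

We deduce Theorem 1 from a statement for general weights. Suppose that $\varphi\in C^2(\mathbb R^d)$, $\varphi\ge1$, $\mathcal I\varphi$ is finite, and
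$$A_t\varphi\le C_0-g\quad\text{for all }(t,x),\qquad g:=h(\varphi)\varphi\to\infty\quad\text{as }|x|\to\infty.\tag{4}$$
Here $C_0\ge0$, and $h$ is positive and nonincreasing. In particular $\varphi\to\infty$.

**Theorem 2.** Assume (4). There is $M\ge1$, depending only on $C_0$, $g$ and the standing constants, with the following property. Put $H=\min(h/2,1/M)$ and let $0<\theta\le\bar\theta\le1$. Let $\rho>0$ be continuous, with $\rho(0)=1$ and with a left derivative satisfying
$$-\frac{\rho'(t)}{\rho(t)}\le\bar\theta H(s)\qquad\text{whenever }t>0,\ s\ge1,\ \rho(t)s^{\bar\theta}\le s^\theta.\tag{5}$$
Then every solution with $m_0(\mathbb R^d)=0$ satisfies
$$\|m(t)\|_{\varphi^\theta}\le(M+2)\,\rho(t)\,\|m_0\|_{\varphi^{\bar\theta}}.$$

This contains the most general decay result of [P], Theorem 5.5, whose hypotheses (H1) and (H2) are used there in the form (4).

- For its part (a), take $h$ constant, $\theta=\bar\theta=1$ and $\rho=e^{-Ht}$.
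- For its part (b), where $h\to0$, take $\bar\theta=1$ and let $\rho$ be Porretta's rate $\varpi$, defined by $\int_\varpi^1\frac{ds}{s\,h(Ls^{-1/(1-\theta)})}=\frac t2$. Then $-\varpi'/\varpi\le\frac12h\big(\frac L2\varpi^{-1/(1-\theta)}\big)$. So (5) holds once $L\ge2$ and $h(L/2)\le2/M$.

## 2. Earlier proofs, and what is new

Decay under weak confinement was studied for the Laplacian in [TV, KMN] and for the fractional Laplacian in [La]. Three methods are closest to ours.

**Porretta's proof [P]** is the only one I know in the generality above. It doubles variables for viscosity solutions of the adjoint equation. It uses the nonlocal Crandall–Ishii lemma, a matrix estimate from [PP], and a reflection estimate for the jumps. Several interdependent parameters are then tuned, separately for $\sigma>1$, $\sigma=1$ and $\sigma<1$. The argument is run once for exponential rates and twice more for slower rates. The recent paper [PR] extends this method to hypoelliptic operators with Lipschitz drift.

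**Coupling proofs** construct a pair of processes. They cover autonomous equations with Brownian noise [EGZ], and exponential rates for autonomous equations with pure jump noise [LW, LMW].

**Harris theorems** have short proofs for exponential rates [HM, CM] and longer ones for slower rates [DFG, CM]. They assume a local mixing estimate, which would still have to be proved under (2).

I keep Porretta's duality and the two-point function $\varphi(x)+\varphi(y)+M\psi(|x-y|)$, which appears in [EGZ, P] and is modelled on [HM]. The simplifications are these.

1. The jump term is estimated by the single pairing (7), for all $\sigma$ at once. This makes it possible to fix $\psi$ explicitly, before the weight or the rate is known.
2. One barrier, a minimum of two powers, gives all rates in one pass. There is no bootstrap, time discretization or interpolation.
3. The same barrier gives compactness of smooth approximations. Variables are therefore doubled only for $C^2$ functions, and no comparison or regularity theorem for viscosity solutions is needed.

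The pairing is an analytic form of the refined basic coupling of Luo and Wang [LW]. The treatment of the Laplacian is the classical reflection argument [LR, IL, PP]. Taking concave functions of a Lyapunov function is familiar from [DFG].

The proof also gives two small gains. Part (b) is stated in [P] for all $k>0$, but the proof there takes $k>2-\gamma$; ours covers the whole range. Also, conditions (i) and (ii) of [P, Theorem 1.2] turn out to be unnecessary (Section 8).

No result of [P] is used. Sections 3–6 rely on one textbook fact, Kolmogorov's backward equation for smooth coefficients (see [K, Chapters 3–4]):

> **(K)** If $b$ and $\Sigma$ are bounded and smooth with bounded derivatives, and $\xi\in C_c^\infty(\mathbb R^d)$, then $\partial_tu=A_tu$, $u(0)=\xi$, has a solution $u\in C^{1,2}([0,T]\times\mathbb R^d)$ with $|u|\le\|\xi\|_\infty$.

## 3. The calculus lemma

**Lemma 3.** There are a continuous, concave, nondecreasing $\psi:[0,\infty)\to[0,1]$ with $\psi(0)=0<\psi(1)$, and a positive nonincreasing function $\eta$, with the following property. Let $N>0$ and $v,w\in C^2(\mathbb R^d)$, with $\mathcal Iv$ and $\mathcal Iw$ finite. If
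$$(x',y')\mapsto v(x')-w(y')-N\psi(|x'-y'|)$$
has a global maximum at $(x,y)$ with $x\ne y$, then
$$A_tv(x)-A_tw(y)\le-N\eta(|x-y|).$$
Both functions depend only on the standing constants. Condition (2) is used only at $(t,x,y)$.

*Proof.* We may take $N=1$. Put $r=|x-y|$ and $e=(x-y)/r$, and let $\psi'$ denote the right derivative. Any concave nondecreasing $\psi$ satisfies
$$\psi(s)-\psi(r)\le\psi'(r)(s-r)\le\frac{\psi'(r)}{2r}(s^2-r^2).$$
Hence $(x,y)$ also maximizes $v(x')-w(y')-\frac{\psi'(r)}{2r}|x'-y'|^2$. The first derivative test gives $Dv(x)=Dw(y)=\psi'(r)e$. Apply the second derivative test along each pair of columns $(\Sigma_j(x),\Sigma_j(y))$ and sum over $j$:
$$\operatorname{tr}(\Sigma\Sigma^*D^2v)(x)-\operatorname{tr}(\Sigma\Sigma^*D^2w)(y)\le\frac{\psi'(r)}r\|\Sigma(x)-\Sigma(y)\|^2.$$

Now set
$$G(z)=v(x+z)-w(y+z)-v(x)+w(y).$$
By maximality $G\le0=G(0)$, so $DG(0)=0$ and $D^2G(0)\le0$. With $c=c_0+\sigma_1^2+2\sigma_0\sigma_1$, conditions (1) and (2) give
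$$A_tv(x)-A_tw(y)\le c\,(r\wedge1)^p\psi'(r)+\lambda_0\Delta G(0)+\int G\,d\nu.\tag{6}$$
The last two terms are nonpositive, so it suffices to use one of them.

*Case 1: $\lambda_0>0$.* Take $\psi(r)=1-e^{-cr/(2\lambda_0)}$. The function $s\mapsto v(x+se)-w(y-se)-\psi(r+2s)$ has a local maximum at $0$. Therefore
$$\Delta G(0)\le\partial_e^2G(0)\le4\psi''(r).$$
So (6) is at most $c\psi'+4\lambda_0\psi''=-c\psi'$. Take $\eta=c\psi'$.

*Case 2: $\lambda>0$ and $p+\sigma>1$.* Put $\kappa=2^{-d-\sigma-3}\lambda|B_1|$. Choose $r_0\in(0,1]$ with $c\,r_0^{p+\sigma-1}\le\kappa$, and take
$$\psi(r)=\min\{1,(r/r_0)^{\sigma/4}\}.$$
Then $\psi(2r)\le\frac32\psi(r)$. Since $x-re=y$, regrouping terms and using maximality twice gives
$$\begin{aligned}G(z)+G(z-re)&=[v(x+z)-w(y+z-re)]+[v(y+z)-w(y+z)]-2[v(x)-w(y)]\\&\le\psi(2r)+\psi(0)-2\psi(r)\le-\tfrac12\psi(r).\end{aligned}\tag{7}$$
Both $B_r$ and $B_r-re$ lie in $B_{2r}$, where the density of $\nu$ is at least $\lambda(2r)^{-d-\sigma}$. As $G\le0$,
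$$\int G\,d\nu\le\frac{\lambda}{2(2r)^{d+\sigma}}\int_{B_r}\big(G(z)+G(z-re)\big)\,dz\le-2\kappa r^{-\sigma}\psi(r).$$
The first term on the right of (6) vanishes for $r\ge r_0$. For $r<r_0$ it is at most $cr^{p-1}\psi(r)\le\kappa r^{-\sigma}\psi(r)$. Thus (6) is at most $-\kappa r^{-\sigma}\psi(r)$. Since $\psi(r)\ge\min(1,r^\sigma)$, we can take $\eta(r)=\kappa\min(1,r^{-\sigma})$. ∎

## 4. The barrier

Assume (4), and put $C_1=C_0+1$. The extra $1$ leaves room for mollification. Choose $R_1>0$ such that $g\ge4C_1+2$ outside $B_{R_1}$. For any
$$M\ge M_0:=\max\Big\{1,\frac{2C_1+1}{\eta(2R_1)}\Big\},$$
define
$$Z(x,y)=\varphi(x)+\varphi(y)+M\psi(|x-y|),\qquad H=\min(h/2,1/M).$$

We have $\frac12(g(x)+g(y))+M\eta(|x-y|)\ge2C_1+1$. Indeed, the first term suffices if one of the points is outside $B_{R_1}$, and the second suffices otherwise. Hence
$$2C_1-g(x)-g(y)-M\eta(|x-y|)\le-\tfrac12\big(g(x)+g(y)\big)-1\le-H(Z)Z.\tag{8}$$
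The last step uses that $h$ is nonincreasing and $\psi\le1$.

**Proposition 4.** Let $M\ge M_0$, and let $\theta,\bar\theta,\rho$ be as in Theorem 2 for this $H$. Let $u\in C^{1,2}([0,T]\times\mathbb R^d)$ be a bounded solution of $\partial_tu=A_tu$ with $u(0,x)-u(0,y)\le Z(x,y)^\theta$. Then
$$u(t,x)-u(t,y)\le\min\big\{Z(x,y)^\theta,\ \rho(t)Z(x,y)^{\bar\theta}\big\}.$$
It is enough that (2) and $A_t\varphi\le C_1-g$ hold on a ball determined by $\varphi,\theta,\rho,T$ and a bound for $|u|$.

*Proof.* Otherwise, for some $\varepsilon>0$, the function
$$u(t,x)-u(t,y)-\min\{Z^\theta,\rho(t)Z^{\bar\theta}\}-\varepsilon t$$
is positive somewhere. Wherever it is positive, $\varphi(x)^\theta$ and $\varphi(y)^\theta$ are at most $2\|u\|_\infty/\min_{[0,T]}\rho$. This determines the ball, and shows that a positive maximum is attained at some $(t,x,y)$. Clearly $x\ne y$. Also $t>0$, because $Z\ge1$ and $\rho(0)=1$.

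Put $Z_0=Z(x,y)$. Write a branch that realizes the minimum at this point as $f(t)Z^\beta$, where $(f,\beta)$ is $(1,\theta)$ or $(\rho,\bar\theta)$. In either case, by (5),
$$-f'(t)/f(t)\le\beta H(Z_0).$$
Replacing the minimum by this branch keeps $(t,x,y)$ a global maximum point. Put $\tau=\beta f(t)Z_0^{\beta-1}>0$. Taking the left derivative in time gives
$$\partial_tu(t,x)-\partial_tu(t,y)\ge\varepsilon+f'(t)Z_0^\beta\ge\varepsilon-\tau H(Z_0)Z_0.$$

By concavity, $f(t)Z^\beta\le f(t)Z_0^\beta+\tau(Z-Z_0)$. So $(x,y)$ maximizes $u(t,x')-u(t,y')-\tau Z(x',y')$. Apply Lemma 3 with $v=u(t)-\tau\varphi$, $w=u(t)+\tau\varphi$ and $N=\tau M$, and then use (8):
$$A_tu(t,x)-A_tu(t,y)\le\tau\big(A_t\varphi(x)+A_t\varphi(y)-M\eta(|x-y|)\big)\le-\tau H(Z_0)Z_0.$$
These two inequalities contradict $\partial_tu=A_tu$. ∎

## 5. Proof of Theorem 2

Take $M=M_0$. Fix $T>0$ and a nonzero $\xi\in C_c^\infty(\mathbb R^d)$ with $|\xi|\le\varphi^\theta$.

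**Step 1: smooth approximation.** Let $\Sigma_n$ be a mollification of $\Sigma$. Let $b_n$ be a mollification of $b(T-t+\frac1n,x)$ in $(t,x)$, multiplied by a smooth cutoff equal to $1$ on $B_n$. Call the resulting operator $A_t^n$. Mollification preserves (1), and preserves (2) on $B_n$. We take the mollification radius less than $1/n$, and so small that
$$A_t^n\varphi\le C_1-g\quad\text{on }[0,T]\times B_n.\tag{9}$$

Let $u_n$ be given by (K), with $\partial_tu_n=A_t^nu_n$ and $u_n(0)=\xi$. Since $\xi(x)-\xi(y)\le2Z^\theta$ and $|u_n|\le\|\xi\|_\infty$, Proposition 4 applies to $u_n/2$ for all large $n$. It gives
$$u_n(T,x)-u_n(T,y)\le2\rho(T)Z^{\bar\theta}\le2\rho(T)\big(\varphi(x)^{\bar\theta}+\varphi(y)^{\bar\theta}+M\big).\tag{10}$$

**Step 2: compactness.** Since $\psi(r)\ge\psi(1)\min(1,r)$, we have $|\xi(x)-\xi(y)|\le N\psi(|x-y|)$ for some $N$. Let $M'\ge M_0$. Apply Proposition 4 to $(M'/N)u_n$, with $M'$ in place of $M$, $\theta=\bar\theta=1$ and $\rho\equiv1$. For $n\ge n(M')$,
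$$|u_n(t,x)-u_n(t,y)|\le N\psi(|x-y|)+\frac N{M'}\big(\varphi(x)+\varphi(y)\big).\tag{11}$$
As $M'$ is arbitrary, the $u_n$ are locally equicontinuous in $x$, uniformly in $t$.

Equicontinuity in time follows in the usual way. Given $x_0$ and $\varepsilon>0$, choose a ball $B$ around $x_0$ on which $|u_n(s,x)-u_n(s,x_0)|\le\varepsilon$ for all $s$ and $n$. Take $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1=\zeta(x_0)$, and put $C_\zeta=1+\sup_{n,t,x}|A_t^n\zeta|<\infty$. Then for $t\ge s$,
$$\pm\big(u_n(t,x)-u_n(s,x_0)\big)\le\varepsilon+2\|\xi\|_\infty\big(1-\zeta(x)+C_\zeta(t-s)\big).$$
Indeed, this holds when $t=s$ or $x\notin B$, and the right side is a strict supersolution. Now take $x=x_0$.

By Arzelà–Ascoli, a subsequence converges locally uniformly to some $u\in C_b([0,T]\times\mathbb R^d)$. The limit satisfies $u(0)=\xi$ and (10).

**Step 3: the limit is a viscosity solution.** Suppose that $u-\phi$ has a global maximum at $(t_0,x_0)$. Put
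$$\phi_\varepsilon=\phi+\varepsilon\big((t-t_0)^2+\log\langle x-x_0\rangle\big).$$
Let $J\subset(0,T)$ be a compact neighbourhood of $t_0$. The $u_n$ are uniformly bounded, so $u_n-\phi_\varepsilon$ attains its maximum over $J\times\mathbb R^d$ at points tending to $(t_0,x_0)$. At these points $(\partial_t-A_t^n)\phi_\varepsilon\le0$ for large $n$. Let $n\to\infty$, using dominated convergence in $\mathcal I$, and then let $\varepsilon\to0$. Minima are treated in the same way. Thus (3) holds for $u$.

**Step 4: duality.** The measures $m_0^\pm$ have the same mass $\mu$. If $\mu>0$, then (3) and (10) give
$$\int\xi\,dm(T)=\frac1\mu\iint\big(u(T,x)-u(T,y)\big)\,dm_0^+(x)\,dm_0^-(y)\le2\rho(T)\big(\|m_0\|_{\varphi^{\bar\theta}}+M\mu\big).$$
If $\mu=0$, the left side vanishes by (3). Since $2\mu\le\|m_0\|_{\varphi^{\bar\theta}}$, taking the supremum over $\xi$ proves the theorem. ∎

## 6. Proof of Theorem 1

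We may assume $R\ge1$, and then $\gamma=2$ in case (a). Put $a=2-\gamma$. Take $\ell=k$ in case (a). In case (b), take any $\ell$ with $\max(a,\bar k)<\ell<\sigma_*$.

Let $\varphi$ be smooth, radial and nondecreasing in $|x|$, equal to $1$ on $B_R$ and to $|x|^\ell$ outside $B_{2R}$. Then $\varphi$ is comparable to $\langle x\rangle^\ell$. We estimate the terms of $A_t\varphi$.

- The drift term is nonpositive everywhere, and at most $-\alpha\ell|x|^{\ell-a}$ outside $B_{2R}$.
- The second-order terms and the jumps with $|z|\le1$ contribute $O(\langle x\rangle^{\ell-2})$.
- For $|z|>1$ we have $\varphi(x+z)-\varphi(x)\le C\langle x\rangle^{(\ell-1)_+}|z|^\ell$. If $\nu\ne0$, then $\ell<\sigma$, so these jumps contribute at most $C\langle x\rangle^{(\ell-1)_+}$.

The drift dominates at infinity, because $a<2$, and $a<\min(1,\ell)$ when $\nu\ne0$. So (4) holds with $h(s)=\frac{\alpha\ell}2s^{-a/\ell}$. Consequently $H(s)\ge c_1s^{-a/\ell}$ for $s\ge1$, where $c_1=\min(\alpha\ell/4,1/M)$.

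In case (a), apply Theorem 2 with $\theta=\bar\theta=1$ and $\rho=e^{-c_1t}$.

In case (b), take
$$\theta=\frac k\ell,\qquad\bar\theta=\frac{\bar k}\ell,\qquad q=\frac{\bar k-k}a,\qquad\omega=\frac{\bar\theta c_1}q,\qquad\rho(t)=(1+\omega t)^{-q}.$$
The condition $\rho(t)s^{\bar\theta}\le s^\theta$ says that $s^{a/\ell}\le1+\omega t$. It implies
$$-\frac{\rho'}\rho=\frac{q\omega}{1+\omega t}\le\bar\theta c_1s^{-a/\ell}\le\bar\theta H(s).$$
This is (5), and Theorem 2 gives the result. ∎

## 7. The Laplacian with a discontinuous drift

Let $A_t=\Delta-b\cdot D$, where $b$ is measurable, locally bounded, and satisfies (2) and the confinement condition. The viscosity definition no longer applies, so we use weak solutions. These are functions $m\in L^\infty_{\rm loc}([0,\infty);L^1)$ such that
$$\int\phi(T)m(T)-\int\phi(0)m_0=\int_0^T\!\!\int(\partial_t+A_t)\phi\;m$$
for all $T$ and all $\phi\in C_c^{1,2}([0,T]\times\mathbb R^d)$. We require that no mass enters from infinity, in the form
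$$\int_0^T\!\!\int\frac{|b\cdot x|}{\langle x\rangle^2}\,|m|<\infty.\tag{12}$$

Some such convention is necessarily implicit in [P, Theorem 1.1]. For $d=1$ and $b=x^3$, the function $m=e^{-x^4/4}\int_0^xe^{y^4/4}dy$ is odd, is $O(|x|^{-3})$, and satisfies $m'+x^3m=1$. It is therefore a distributional solution of zero mass that does not decay.

The usual solution satisfies (12). It is the difference of the nonnegative, mass-preserving solutions with data $m_0^\pm$. Test each of these with $f(\log\langle x\rangle)$, where $f$ is a smooth concave truncation of the identity, and use
$$A_t\big[f(\log\langle x\rangle)\big]\le f'(\log\langle x\rangle)\big(d-b\cdot x/\langle x\rangle^2\big).$$
Since $b\cdot x$ is bounded below for $t\le T$, letting $f'\uparrow1$ gives (12).

**Theorem 1 holds for these weak solutions.** Take $\varphi$ and $g$ from Section 6. Inequality (9) still holds after a fine mollification. Indeed, $b\cdot D\varphi\ge\Delta\varphi+g-C_0$, where $b$ is locally bounded and the other functions are continuous. So only Step 3, the proof of (3), needs to change.

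We use the classical local gradient estimate [LSU, Chapter III, §11]. For a smooth solution of $\partial_tu=\Delta u-b\cdot Du$, it bounds $|Du|$ on $[0,T]\times B_j$ in terms of $d$, $T$, $\|u\|_\infty$, $\|u(0)\|_{C^2}$ and the supremum of $|b|$ on $[0,T]\times B_{j+1}$. Thus $Du_n$ is locally bounded uniformly in $n$, and converges locally weak-* to $Du$. Moreover $Du$ is globally bounded, by (11) with $n\to\infty$ and then $M'\to\infty$, since $\psi$ is Lipschitz in Case 1.

Let $\chi_j(x)=\chi(|x|/j)$ be a smooth cutoff equal to $1$ on $B_j$ and supported in $B_{2j}$. Test the equation with $\chi_ju_n(T-t,\cdot)$:
$$\int\chi_j\xi\,m(T)-\int\chi_ju_n(T)\,m_0=\int_0^T\!\!\int\big[\chi_j(b_n-b)\cdot Du_n+2D\chi_j\cdot Du_n+u_nA_t\chi_j\big]m.$$
On the right, $u_n$ and $b_n$ are evaluated at time $T-t$.

Let $n\to\infty$. The first term tends to zero, because $b_n(T-t,x)\to b(t,x)$ locally in measure with locally uniform bounds. Then let $j\to\infty$. The second term is $O(1/j)$. The third tends to zero by (12), since
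$$|A_t\chi_j|\le C\big(j^{-2}+|b\cdot x|\langle x\rangle^{-2}\big)1_{|x|\ge j}.$$
This proves (3). ∎

## 8. With jumps, condition (2) is needed only locally

Suppose that $\lambda>0$ and $p+\sigma>1$. Then Theorems 1 and 2 remain true if (2) holds only on bounded sets of $(t,x,y)$, with $c_0$ depending on the set. Their constants do not depend on $c_0$.

To see this, note that in Case 2 of Lemma 3 the function $\eta$ does not involve $c_0$, so neither does $M_0$. The ball in Proposition 4 does not depend on $\psi$. In each application of that proposition we may therefore build $\psi$ from the constant $c_0$ of a slightly larger ball and time interval. Every such $\psi$ satisfies $\min(1,r)\le\psi(r)\le1$ and $\psi(0+)=0$, and Section 5 uses nothing more.

A locally Lipschitz drift satisfies this local condition with $p=1$. Hence, for solutions in the sense of (3), Theorem 1.2 of [P] holds without its conditions (i) and (ii).
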